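\documentclass[a4paper,12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Short towers for the comparison\\of Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
This paper shortens the tower of fields needed to decide, from finitely many
Frobenius elements, whether two Galois representations with values in
$\GL(n,E)$, where $E/\Q_p$ is finite, have the same semi-simplification.

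The method goes back to Faltings and Serre \cite{Se}; see \cite{BP} for
residually irreducible representations. Livn\'e \cite{Li} treated residually
unipotent representations for $n=p=2$, and Greni\'e \cite[Theorem 3]{Gr} did so
for all $n$ and $p$. Greni\'e reads the Frobenius elements in a tower of maximal
elementary abelian $p$-extensions, whose height grows with $[E:\Q_p]$. For
$E=\Q_2$ the height is about $7\log_2n$, and it is $11$ when $n=3$. Duan
\cite{Du} lowered $11$ to $8$ for self-dual representations. Freitas and
S\'anchez-Rodr\'iguez \cite{FS} keep Greni\'e's bound on the height, but make
each step smaller by bounding the exponent of the Galois group.

Our main result, Theorem \ref{main}, shows that $\frac32\log_2n+O(1)$ steps
suffice, whatever $p$ and $E$ are. It allows arbitrary residual
representations, the tower being built over a field that trivializes them. In
dimension $3$ two steps suffice, and this is best possible. For $n=4$ and $p=2$
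three steps suffice. The theorem also extends Livn\'e's non-cubic sets to every
dimension, which makes the number of places to be tested polynomial in the rank
of the first step. For $n\geq4$ we do not determine the optimal height. We show
that it is at least $\lfloor\log_pn\rfloor$, so for $p=2$ our bound is
asymptotically within a factor $3/2$ of the truth.

Several ideas are borrowed. Studying the first non-zero digit of the difference
of two representations is Serre's idea, and doing so for the whole
characteristic polynomial amounts to taking a tangent vector to Chenevier's
space of determinants \cite{Ch}. The dimension count is modelled on \cite{Li},
and the decomposition along cycles on the multiplicity-free case \cite{Be}. The
counting of factors of a word is due to Pappacena \cite{Pa} and Khrystik
\cite{Kh}, who used it to bound lengths of algebras. The bound on the exponent
is Greni\'e's.

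\section{The result}
\subsection{Setup}
Throughout, $p$ is a prime, $n\geq2$, $m=\lceil\log_pn\rceil$, and $E$ is a
finite extension of $\Q_p$. Representations are continuous. We write $\bar\rho$
for the semi-simplified reduction of $\rho$, taken over $\overline\F_p$. For a
profinite group $G$, let $\Phi(G)$ be the closed subgroup generated by
commutators and $p$-th powers, and let $\Phi^i(G)$ be the $i$-th iterate. As in
\cite{Gr}, $G^\#$ is the closed subgroup generated by $p^m$-th powers.

\begin{defn}
Let $\Gamma$ be a profinite group, $H$ an open normal subgroup and $\Sigma$ a
subset of $\Gamma$.
\begin{itemize}
\item $\Sigma$ \emph{covers} a quotient of $\Gamma$ if each element of the
quotient is conjugate to the image of some $\sigma^i$, with $\sigma\in\Sigma$
and $i\geq0$.
\item A locally constant function $\Gamma\to\F_p$ has \emph{degree at most $d$}
over $H$ if its linear extension to $\F_p[\Gamma]$ kills all products
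$\gamma(h_0-1)\cdots(h_d-1)$ with $\gamma\in\Gamma$ and $h_j\in H$.
\item $\Sigma$ is \emph{$d$-determining} over $H$ if no non-zero class function
of degree at most $d$ vanishes at all the $\sigma^i$.
\end{itemize}
When $H$ is not mentioned, it is the whole group.
\end{defn}
Allowing values in an extension of $\F_p$ does not change the last notion, since
we can compose with $\F_p$-linear forms.

\subsection{Construction}\label{constr}
Let $K$ be a global field and $S$ a finite set of places. Let $\Gamma_S$ be the
Galois group of the maximal separable extension of $K$ unramified outside $S$.
All extensions of $K$ are taken inside this one.

Let $L/K$ be a finite Galois extension, corresponding to $H\subset\Gamma_S$. We
write $L_i$ for the fixed field of $\Phi^i(H)$. For $L=K$ this is the tower
$(K_i)$ of \cite{Gr}. Let $L^{(d)}$ be the smallest Galois extension of $K$
through whose group all functions of degree at most $d$ over $H$ factor; these
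fields correspond to the Zassenhaus filtration of $H$. A set $T$ of finite
places outside $S$ is said to cover an extension, or to be $d$-determining over
$L$, if its set of Frobenius elements has the corresponding property.

Put $d(1)=1$, $d(2)=3$, $d(3)=6$, $d(4)=10$ and
$$d(\mu)=\min_{h\geq2}\ \max\Bigl(h\mu-1,\
\Bigl\lfloor\frac{2\mu^2}{h+1}\Bigr\rfloor+h-1\Bigr)\qquad(\mu\geq5),$$
where $h$ is an integer. For every $\mu$ we have
$d(\mu)\leq(\mu+1)\sqrt{2\mu}-1$ (take $h=\lfloor\sqrt{2\mu}\rfloor$ if
$\mu\geq5$). This bound divided by $\mu$ increases with $\mu$, so
\begin{equation}\label{size}
d(\mu_1)+\dots+d(\mu_s)<(n+1)\sqrt{2n}
\qquad\text{whenever }\mu_1+\dots+\mu_s\leq n.
\end{equation}
Finally let $\kappa=2$ if $n\leq3$, let $\kappa=3$ if $(n,p)=(4,2)$, and let
$\kappa=\lceil\log_2(d(n)+1)\rceil$ otherwise.

\subsection{Main result}
\begin{thm}\label{main}
Let $\rho_1,\rho_2:\Gamma_S\to\GL(n,E)$ be representations, and let $L/K$ be a
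finite Galois extension over which $\bar\rho_1$ and $\bar\rho_2$ become trivial.
Let $\mu_1,\dots,\mu_s$ be the multiplicities of the distinct irreducible
constituents of $\bar\rho_1$, and put $d=d(\mu_1)+\dots+d(\mu_s)$. Let $T$ be a
set of finite places outside $S$ at which $\rho_1$ and $\rho_2$ have the same
characteristic polynomial of Frobenius. Each of the following conditions implies
that the semi-simplifications of $\rho_1$ and $\rho_2$ are isomorphic:
\begin{enumerate}[\rm(a)]
\item $T$ is $d$-determining over $L$;
\item $T$ covers $L_i$ for some $i$ with $2^i>d$, for instance
$i=\lceil\log_2((n+1)\sqrt{2n})\rceil$;
\item $n=3$ and $T$ covers $L_2$;
\item $n=4$, $p=2$ and $T$ covers $L_3$.
\end{enumerate}
\end{thm}

In the setting of \cite{Gr} this takes the following form. No condition on the
residue field of $E$ is needed.

\begin{cor}\label{cong}
Suppose that $\rho_1$ and $\rho_2$ have congruent eigenvalues, that is, for each
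$\gamma\in\Gamma_S$ the matrix $\bar\rho_1(\gamma)\oplus\bar\rho_2(\gamma)$ has
only one eigenvalue. Let $K'$ be the largest Galois subextension of $K_\kappa/K$
of exponent dividing $p^m$. Suppose that the characteristic polynomials agree on
a set $T$ which either covers $K'$ or is $d(n)$-determining in
$\Gamma_S/\Gamma_S^\#$. Then the semi-simplifications are isomorphic.
\end{cor}

The next statement limits further improvement. Its last two items concern the
version of Theorem \ref{main} for arbitrary profinite groups, which is
Proposition \ref{group} below.

\begin{prop}\label{lower}\leavevmode
\begin{enumerate}[\rm(i)]
\item Already for $K=\Q$, Corollary \ref{cong} becomes false if $\kappa$ is
replaced by an integer smaller than $\lfloor\log_pn\rfloor$.
\item For $K=\Q$, $n=3$ and $p\in\{2,3\}$, it becomes false with $\kappa=1$.
\item For every $p$, Proposition \ref{group}{\rm(c)} becomes false if $\Phi^2$
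is replaced by $\Phi$.
\item Proposition \ref{group}{\rm(a)} becomes false if $d$ is replaced by $d-1$,
for each of the lists of multiplicities $(2)$, $(3)$ and $(1,\dots,1)$, the last
with $n$ entries.
\end{enumerate}
\end{prop}

\begin{rem}\label{remarks}\leavevmode
\begin{itemize}
\item For $E=\Q_2$ the heights compare as follows.
$$\begin{array}{l|cccccc}
n&3&4&5&6&7&8\\\hline
\text{height in \cite{Gr}}&11&14&17&19&20&21\\
\kappa&2&3&4&5&5&5\\
\text{lower bound}&2&2&2&2&2&3
\end{array}$$
\item For $n=p=2$, the $3$-determining subsets of $\Gamma_S/\Gamma_S^\#$ are the
non-cubic ones. Thus Corollary \ref{cong} contains Livn\'e's theorem.
\item Suppose that $[L_1:L]=p^g$ is finite, as it is when $K$ has characteristic
different from $p$. Condition (a) is checked in $L^{(d)}$, which has degree at
most $p^{g+\dots+g^d}$ over $L$. It is satisfied by some set of at most
$[L:K](1+g+\dots+g^d)$ places. This is proved in Section \ref{galois}.
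\item For $p=2$ one would like to reach the height $\log_2n+O(1)$. This would
follow if the radical of the algebra $R$ of Section \ref{digit} always had
nilpotency index $O(n)$. Such a bound is an analogue, over a discrete valuation
ring, of the linear bound in Paz's problem recently obtained in \cite{VG}. We
have not been able to prove it.
\end{itemize}
\end{rem}

\section{Profinite groups}
\subsection{The result for profinite groups}\label{start}
\begin{prop}\label{group}
Let $\Gamma$ be a profinite group, $\rho_1,\rho_2:\Gamma\to\GL(n,E)$ two
representations, and $H$ an open normal subgroup on which $\bar\rho_1$ and
$\bar\rho_2$ are trivial. Define $d$ as in Theorem \ref{main}. Suppose that the
characteristic polynomials of $\rho_1$ and $\rho_2$ agree on
$\Sigma\subset\Gamma$. The semi-simplifications are isomorphic in each of the
following cases:
\begin{enumerate}[\rm(a)]
\item $\Sigma$ is $d$-determining over $H$;
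\item $\Sigma$ covers $\Gamma/\Phi^i(H)$, where $2^i>d$;
\item $n=3$ and $\Sigma$ covers $\Gamma/\Phi^2(H)$;
\item $n=4$, $p=2$ and $\Sigma$ covers $\Gamma/\Phi^3(H)$.
\end{enumerate}
If $H=\Gamma$, it is enough to check the condition for the image of $\Sigma$ in
the group $\Gamma/\Gamma^\#$.
\end{prop}

The proof occupies this section. We begin with two observations.

First, let $I$ be an ideal in a ring of characteristic $p$. Commutators and
$p$-th powers of units in $1+I^a$ lie in $1+I^{2a}$. Apply this to the group
algebra of a finite quotient of $\Gamma$, with $I$ generated by the elements
$h-1$, $h\in H$. We see that functions of degree less than $2^i$ factor through
$\Gamma/\Phi^i(H)$. Hence (b) is a special case of (a).

Second, in all cases $\bar\rho_1\simeq\bar\rho_2$. This is clear if $H=\Gamma$.
Otherwise, the differences between the coefficients of their characteristic
polynomials are class functions of degree $0$ which vanish at all the
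$\sigma^i$. They are therefore zero, and the Brauer--Nesbitt theorem applies.

From now on we assume that the semi-simplifications are \emph{not} isomorphic,
and look for a contradiction.

\subsection{The first digit of the difference}\label{digit}
Extend scalars to the completion of the maximal unramified extension of $E$. Let
$\cO$ be its ring of integers, $\pi$ a uniformizer and $k=\overline\F_p$ the
residue field. After choosing stable lattices, let $M$ be the $\cO$-span of the
pairs $(\rho_1(\gamma),\rho_2(\gamma))$ in $M_n(\cO)\times M_n(\cO)$. The
components of $x\in M$ are written $x_1$ and $x_2$. Put $R=M/\pi M$. Let $J$ be
the radical of $R$, and $G$ the image of $\Gamma$ in $R^\times$. The group $G$
is finite and spans $R$.

Idempotents of $R/J$ lift to $M$. The rank of a primitive idempotent in $\rho_j$
is the multiplicity of the corresponding simple module in $\bar\rho_j$. Hence
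the simple $M$-modules are the constituents of $\bar\rho_1$, and $H$ maps into
$1+J$.

Write $\det(1+zX)=\sum_j\Lambda_j(X)z^j$. Let $r$ be the largest integer such
that $\Lambda_j(x_1)\equiv\Lambda_j(x_2)\pmod{\pi^r}$ for all $j$ and all
$x\in M$. Our assumptions give $1\leq r<\infty$. In a basis of $M$, the
difference $\Lambda_j(x_1)-\Lambda_j(x_2)$ is a polynomial whose values are
divisible by $\pi^r$. As $k$ is infinite, so are its coefficients. Therefore
$$\Delta_j(x)=\pi^{-r}\bigl(\Lambda_j(x_1)-\Lambda_j(x_2)\bigr)\bmod\pi$$
defines a function $R\to k$, homogeneous of degree $j$. Let $q$ be the smallest
index with $\Delta_q\neq0$, and put $\delta=\Delta_q$. Clearly $\delta(1)=0$ and
$\delta(xy)=\delta(yx)$.

\begin{lem}\label{delta}\leavevmode
\begin{enumerate}[\rm(i)]
\item The function $\delta$ is additive. In particular its kernel is a subspace
of $R$, and $\delta$ does not vanish identically on $G$.
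\item If $p=2$, then $\delta(x^2)=0$ for all $x\in R$.
\item Let $e\in M$ be an idempotent whose components have rank $\mu\geq1$, and
let $x\in eJe$. Then $\delta(x^\mu J)=0$. If $x$ is a product of two elements of
$eJe$, then $\delta(x^\mu R)=0$.
\item If $H=\Gamma$, then each $\Delta_j$ is constant on the cosets of $G^\#$ in
$G$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The map $Q(u)=\det u_1/\det u_2$ is multiplicative on $1+zM[[z]]$. Modulo
$(\pi^{r+1},z^{q+1})$ we have $Q(1+zx)\equiv1+\pi^r\delta(x)z^q$, and hence
$Q(1+z^ix)\equiv1$ for $i\geq2$. Now $(1+zx)(1+zy)$ is the product of $1+z(x+y)$
and of factors $1+z^iw$ with $w\in M$, one for each $i\geq2$. Applying $Q$ gives
additivity.

(ii) Write $Q(1+zx)=1+\pi^rf(z)$. Then
$Q(1-z^2x^2)\equiv1+\pi^r(f(z)+f(-z))\equiv1$ modulo $\pi^{r+1}$.

(iii) Let $\tilde J$ be the inverse image of $J$ in $M$. The components of its
elements are nilpotent modulo $\pi$. Lift $x$ to $e\tilde Je$, and let $\chi_j$
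be the characteristic polynomial of $x_j$ on the image of $e$. Then
$\chi_1\equiv X^\mu\pmod\pi$, and $\chi_1-\chi_2=\pi^r\psi$ with
$\psi\in\cO[X]$. Evaluate these polynomials in the ring $eMe$. By the
Cayley--Hamilton theorem, for $y\in M$ the element $x^\mu y$ is congruent modulo
$\pi M$ to
$$\chi_1(x)y=(0,\pi^rw_2),\qquad w=\psi(x)y.$$
So $\delta(x^\mu y)=0$ as soon as $w\in\tilde J$, which holds if $y\in\tilde J$.
Now suppose that $x=x'x''$ with $x',x''\in e\tilde Je$. The two determinants of
$x'$ on the image of $e$ are divisible by $\pi$ and congruent modulo $\pi^r$,
and the same holds for $x''$. The two determinants of $x$ are then congruent
modulo $\pi^{r+1}$. So $\pi$ divides $\psi(0)$, and $w\in\tilde J$ for every
$y$.

(iv) Let $g$ and $h=1+x$ be images in $M$ of elements of $\Gamma$. Use the
computation of (iii) with $e=1$. Modulo $\pi M$, the element $gh^{p^m}$ is
congruent to $g(1+x^{p^m})$, and hence to $(g_1,\,g_2+\pi^rg_2w_2)$, where
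$w=\psi(x)x^{p^m-n}$. Modulo $\pi^{r+1}$, this perturbation multiplies
$\det(1+zg_2)$ by $1-\pi^r\sum_{i\geq1}(-z)^i\Tr(g_2^iw_2)$. These traces are
divisible by $\pi$. Indeed, if $p^m>n$ then $w\in\tilde J$. If $p^m=n$, then $p$
divides $n$ and every element of $M$ has a single eigenvalue modulo $\pi$.
\end{proof}

\subsection{Words}
The following finite form of the Morse--Hedlund theorem is known (compare
\cite{Kh}); we include a proof. A \emph{factor} of a word is a block of
consecutive letters.

\begin{lem}\label{words}
Let $w$ be a word of length $c$ with at most $t$ distinct factors of length $j$,
where $t\leq\min(j,c-j)$. Then, for some $1\leq s\leq t$, the word $w$ has a
factor of period $s$ and length at least $c-t+s$.
\end{lem}
\begin{proof}
Number the positions from $0$. For $0\leq u\leq c-j$, let $W_u$ be the factor of
length $j$ starting at $u$; we call it a window. The number of distinct prefixes
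of length $i$ of the windows is non-decreasing in $i$. It equals $1$ for $i=0$
and is at most $j$ for $i=j$. So it takes the same value at $i$ and $i+1$ for
some $i<j$. This gives a rule by which the first $i$ letters of a window
determine the next letter.

There are more than $t$ windows. Hence there are $a\geq0$ and $s\geq1$ such that
the prefixes of length $i$ of $W_0,\dots,W_{a+s-1}$ are distinct, while those of
$W_a$ and $W_{a+s}$ coincide. The rule can therefore be applied indefinitely,
starting from the first $i$ letters of $w$. It produces an infinite word which
has period $s$ from position $a$ on. Let $b$ be the length of its longest common
prefix with $w$. Then $b>c-j+i$.

A window $W_u$ with $u+j>b$ breaks the rule for the first time at offset $b-u$,
so it differs from all other windows. Two of the windows are equal. Both must
lie in the common prefix, and the later one has $u\geq a+s$. Thus
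$a+s+j\leq b$. Consequently the first $a+s$ windows and the last $c-b$ windows
are all distinct, which gives $a+s+c-b\leq t$. The factor occupying the
positions $a,\dots,b-1$ is the one required.
\end{proof}

Let $e\in M$ be a primitive idempotent of rank $\mu$. The algebra $eRe$ is local
of dimension at most $2\mu^2$, with radical $\mathfrak m=eJe$. Suppose that
$\delta(\mathfrak m)\neq0$, and let $c$ be the largest integer with
$\delta(\mathfrak m^c)\neq0$. Put
$$A_j=\mathfrak m^j\big/\{x\in\mathfrak m^j:\delta(x\mathfrak m^{c-j})=0\},
\qquad A=A_0\oplus\dots\oplus A_c.$$
Since $\delta(xy)=\delta(yx)$, this is a quotient algebra of
$\bigoplus_j\mathfrak m^j/\mathfrak m^{j+1}$. It is generated by $A_1$, and
$\dim A\leq2\mu^2$. If $c>\mu$, Lemma \ref{delta}(iii) gives
\begin{equation}\label{nil}
v^\mu=0\quad\text{for every non-empty product $v$ of elements of $A_1$.}
\end{equation}

\begin{lem}\label{local}
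We have $c\leq d(\mu)$. Moreover, if $\mu,h\geq2$ and $c\geq h\mu$, then
$\dim A_j\geq1+\min(j,h,c-j)$ for $0\leq j\leq c$.
\end{lem}
\begin{proof}
If $\mu=1$, then $\dim eRe\leq2$, so $\mathfrak m^2=0$. We may therefore assume
$c>\mu\geq2$. Take an ordered basis of $A_1$ as alphabet. Let $w$ be the
lexicographically smallest word of length $c$ that is non-zero in $A$, and let
$P(j)$ be the number of its distinct factors of length $j$. No factor of $w$ is
a linear combination of smaller words of the same length, for otherwise $w$
would be one too. Hence $P(j)\leq\dim A_j$. By \eqref{nil}, no non-empty factor
of $w$ is a $\mu$-th power.

Let $c\geq h\mu$. If $P(j)\leq\min(j,h,c-j)$, Lemma \ref{words} yields a factor
of period $s\leq h$ and length at least $c-h+s\geq\mu s$, which is impossible.
This proves the second assertion. Summing over $j$ gives
$(h+1)(c+1-h)\leq2\mu^2$. So for every $h\geq2$ we have
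$$c\leq\max\bigl(h\mu-1,\ \lfloor2\mu^2/(h+1)\rfloor+h-1\bigr).$$
This settles $\mu\geq5$. With $h=2$ it gives $c\leq3,7,11$ for $\mu=2,3,4$.

It remains to exclude $(\mu,c)=(3,7)$ and $(4,11)$. In both cases
$4(c-2)>2\mu^2$, so $P(j)\leq\min(j,3,c-j)$ for some $j$. There is then a factor
of period $s\leq3$ and length at least $c-3+s$. This length is less than
$\mu s$, which forces $s=3$. So $w$ itself has period $3$, that is, $w=uv=vu'$
with $u$ and $u'$ of length $3$. The rotations of $w$ are non-zero in $A$,
because $\delta(xy)=\delta(yx)$. They are distinct, because $c$ is prime and $w$
is not a power of a letter. Hence $vu'<vu$ and $uv<u'v$. These inequalities say
$u'<u$ and $u<u'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{group}{\rm(a)} and {\rm(b)}]
Choose primitive idempotents $e_1,\dots,e_s$, one for each simple module, of
ranks $\mu_1,\dots,\mu_s$. Then $R=\sum_iRe_iR$. Suppose that
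$\delta(J^\ell)\neq0$ with $\ell\geq1$. By additivity and cyclic invariance,
$$\delta(e_{i_1}y_1e_{i_2}y_2\cdots e_{i_\ell}y_\ell)\neq0$$
for some indices $i_j$ and some $y_j\in J$. If the index $i$ occurs
$\ell_i\geq1$ times, rotating the product shows that $\delta$ is non-zero on
$(e_iJe_i)^{\ell_i}$. By Lemma \ref{local}, $\ell_i\leq d(\mu_i)$. Hence
\begin{equation}\label{top}
\delta(J^{d+1})=0.
\end{equation}
So $\delta$ induces on $\Gamma$ a class function of degree at most $d$ over $H$.
It vanishes at all the $\sigma^i$, and it is non-zero by Lemma \ref{delta}(i).
If $H=\Gamma$, it factors through $\Gamma/\Gamma^\#$ by Lemma \ref{delta}(iv).
This contradicts the hypothesis on $\Sigma$.
\end{proof}

\subsection{Dimensions three and four}
We now prove (c) and (d), in which $\Sigma$ covers $\Gamma/\Phi^{n-1}(H)$. Here
\eqref{top} no longer implies that $\delta$ factors through this quotient. We
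shall first show that $\delta$ vanishes on a deep subgroup, and then climb back
to $G$.

If $\bar\rho_1$ is a multiple of a character, twist both representations by the
inverse of its Teichm\"uller lift. Then replace $H$ by the kernel of
$\bar\rho_1$, which only weakens the hypothesis. If $H\neq\Gamma$, then
$d<2^{n-1}$ and (b) applies, except when $n=3$ and the multiplicities are
$(2,1)$. We leave that case to the end.

Suppose then that $H=\Gamma$. The algebra $R$ is local and $G\subset1+J$ is a
$p$-group. Put $F=\Phi^{n-2}(G)$, $N=\Phi(F)$ and $b=2^{n-1}$. Then
$F\subset1+J^{b/2}$ and $N\subset1+J^b$. Since $d(3)=6$ and $d(4)=10$,
equation \eqref{top} reads
$$\delta(J^{b+3})=0.$$
Call $g\in G$ \emph{good} if $\Delta_j(g^i)=0$ for all $j$ and all $i\geq0$.
Every coset of $N$ contains a good element. By Lemma \ref{delta}(iv), this
remains true when the hypothesis on $\Sigma$ is only made modulo $\Gamma^\#$.
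Below, $Z$ always denotes an element with $1+Z\in N$.

\medskip\noindent\textbf{The case $p=2$.}
For $w\in R$, the map $1+Z\mapsto\delta(wZ)$ is a homomorphism on $N$, because
$2b\geq b+3$. The group $N$ is generated by the squares $1+y^2$ with $1+y\in F$.
By Lemma \ref{delta}(ii), $\delta$ vanishes on $N$. For $g=1+x\in G$ we have
$g(1+Z)=1+x+gZ$, and
$$\delta(x+gZ)=\delta(x)+\delta(xZ),\qquad
\delta\bigl((x+gZ)^3\bigr)=\delta(x^3)+\delta(x^2Z).$$
Both left-hand sides vanish when $g(1+Z)$ is good. So $\delta(x)=0$ if
$\delta(xZ)=0$ for all $Z$, and $\delta(x^3)=0$ if $\delta(x^2Z)=0$ for all $Z$.

We show by descending induction on $i$ that $\delta$ vanishes on $U=\Phi^i(G)$.
Let $i\leq n-2$, and assume that $\delta$ vanishes on $\Phi(U)$, hence on its
span. For $g=1+x\in U$, this span contains every $x^2Z$. Hence $\delta(x^3)=0$
for all $1+x\in U$. Applying this to $g(1+y)$, with $1+y\in F$, gives
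$$\delta(x^2gy)+\delta(xgygy)+\delta\bigl((gy)^3\bigr)=0.$$
Modulo $J^{b+3}$ we have $(gy)^3\equiv y^3$ and
$xgygy\equiv xy^2+(xy)^2+x^2y^2$. The function $\delta$ kills $y^3$, $(xy)^2$
and $x^2y^2$. Therefore
\begin{equation}\label{recip2}
\delta(xy^2)=\delta(x^2y)+\delta(x^3y)\qquad(1+x\in U,\ 1+y\in F).
\end{equation}
The group $F$ is generated by squares $1+a^2$ with $a\in J$, and
$\delta(a^4J)=0$ by Lemma \ref{delta}(iii).

If $i=n-2$, the left side of \eqref{recip2} is a homomorphism in $1+x\in F$, and
the right side vanishes for $x=a^2$. If $i<n-2$, then $F\subset\Phi(U)$, so
$\delta(x^2y)=0$. The right side is then a homomorphism in $1+y\in F$, and the
left side vanishes for $y=a^2$. In both cases $\delta(xy^2)=0$ for all $x$ and
$y$. So $\delta(xZ)=0$ for all $Z$, and $\delta$ vanishes on $U$. For $i=0$ this
contradicts Lemma \ref{delta}(i).

\medskip\noindent\textbf{The case $p$ odd.}
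Here $n=3$. Put $\tau=\Delta_1$. This linear form is either $0$ or $\delta$, so
$\tau(J^7)=0$ and $\tau(x^3J)=0$ for $x\in J$. Let
$X^*=X^2-\Lambda_1(X)X+\Lambda_2(X)$ be the adjugate of a $3\times3$ matrix $X$.
We have the identities
\begin{gather*}
\Lambda_2(X+Y)=\Lambda_2(X)+\Lambda_2(Y)+\Tr X\Tr Y-\Tr XY,\qquad
\Lambda_2(XY)=\Tr Y^*X^*,\\
\det(X+Y)=\det X+\det Y+\Tr X^*Y+\Tr XY^*.
\end{gather*}
On $\tilde J$ each $\Lambda_j$, $j\geq1$, is divisible by $\pi$. So a product of
two or more such values is the same modulo $\pi^{r+1}$ in the two
representations. For $x,y\in J$ and $g\in G$ we obtain
\begin{gather*}
\Delta_2(x+y)=\Delta_2(x)+\Delta_2(y)-\tau(xy),\qquad
\Delta_2(xy)=\tau(x^2y^2),\\
\Delta_3(x+y)=\Delta_3(x)+\Delta_3(y)+\tau(x^2y)+\tau(xy^2),\\
\Delta_3(xy)=0,\qquad\Delta_3(gx)=\Delta_3(x).
\end{gather*}
In particular $\Delta_2$ and $\Delta_3$ vanish on $J^4$.

By multiplicativity of the determinant, $\Delta_3$ restricts to a homomorphism
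$G\to k$. It kills $N$ and the good elements, so it is zero. This means that
\begin{equation}\label{det}
\tau(x)+\Delta_2(x)+\Delta_3(x)=0\qquad(1+x\in G),
\end{equation}
and in particular $\tau(Z)=0$. For $g=1+x\in G$ it follows that
$$\tau(x+gZ)=\tau(x)+\tau(xZ),\qquad
\Delta_3(x+gZ)=\Delta_3(x)+\tau(x^2Z).$$
Both left-hand sides vanish when $g(1+Z)$ is good.

For $w\in J$, the map $1+Z\mapsto\tau(wZ)$ is a homomorphism on $N$, and it
kills the $p$-th powers of elements of $F$. Write $[y,y']=yy'-y'y$. The group
commutator of $1+y,1+y'\in F$ is congruent to $1+[y,y']$ modulo $J^6$. Say that
$w\in J$ is \emph{null} if $\tau(w[y,y'])=0$ for all such $y,y'$. We have shown,
for $1+x\in G$, that
\begin{equation}\label{null}
x\text{ null}\ \Longrightarrow\ \tau(x)=0,\qquad
x^2\text{ null}\ \Longrightarrow\ \Delta_3(x)=0.
\end{equation}

\emph{Step 1: $\tau$ vanishes on $F$.} Elements of $J^3$ are null, so $\tau$
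vanishes on the span of the group $G_3=G\cap(1+J^3)$. For $1+a\in G$ and
$1+y\in F$, the bracket $[a,y]$ is congruent modulo $J^4$ to an element of
$G_3-1$. Hence $\tau$ kills every product of two such brackets.

Now let $1+x$, $1+y$ and $1+y'$ lie in $F$. Modulo $J^3$, the element $y'$ is a
sum of brackets $[a,a']$ with $1+a,1+a'\in G$. By the Jacobi identity and cyclic
invariance,
$$\tau\bigl(x[y,[a,a']]\bigr)
=\tau\bigl([a',x][y,a]\bigr)-\tau\bigl([a,x][y,a']\bigr)=0.$$
So $x$ is null, and $\tau(x)=0$.

\emph{Step 2: $x^2$ is null for every $x\in J$.} We may assume that
$\tau(J^6)\neq0$. Then $\tau=\delta$, and we can form the algebra $A$ with $e=1$
and $c=6$. Let $C=[A_1,A_1]\subset A_2$; it is spanned by the image of $F-1$. By
Step 1, $\tau(C^3)=0$. It suffices to prove that $\tau(a^2C^2)=0$ for all
$a\in A_1$. This is clear if $C=A_2$, so assume $C\neq A_2$.

We claim that $C=[a,A_1]$ for all $a$ in a Zariski dense subset of $A_1$. This
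is obvious if $\dim A_1\leq2$, so let $\dim A_1\geq3$. The form $\tau$ puts
$A_j$ and $A_{6-j}$ in duality, and Lemma \ref{local} gives $\dim A_2\geq3$ and
$\dim A_3\geq3$. From $\dim A\leq18$ we get $\dim A_1=\dim A_2=3$. The bracket
$\bigwedge^2A_1\to C$ then has a non-zero kernel. So $A_1$ contains a plane of
commuting elements, and $C=[a,A_1]$ for every $a$ outside this plane.

For such an $a$, the space $a^2C^2$ is spanned by rotations of products
$a^iua^{4-i}u'$ with $u,u'\in A_1$. By \eqref{nil} we have $a^3=0$, and
linearizing this identity gives $a^2u+aua+ua^2=0$. Hence $a^2ua^2=0$, and all
these products vanish. By density, $\tau(a^2C^2)=0$ for every $a$.

\emph{Step 3: $x$ is null for every $g=1+x\in G$.} By Step 2 and \eqref{null},
$\Delta_3$ vanishes on $G-1$. For $1+y\in G$ we have $y-x=g(g^{-1}(1+y)-1)$, so
$\Delta_3(y-x)=0$. Expanding, we get
\begin{equation}\label{recip3}
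\tau(xy^2)=\tau(x^2y)\qquad(1+x,\,1+y\in G).
\end{equation}
Let $1+y,1+y'\in F$. The element $y-g^{-1}yg$ lies in the span of $F$, and it is
congruent modulo $J^4$ to some $u$ with $1+u\in G_3$. By Step 1,
$$\tau(x[y,y'])=\tau(g[y,y'])=\tau\bigl(g(y-g^{-1}yg)y'\bigr)=\tau(xuy').$$
Also $\tau(x[u,y'])=\tau([y',x]u)=0$, since $\tau$ vanishes on the span of
$G_3$. Finally, write \eqref{recip3} with $y$ replaced by $u+y'+uy'$, and
subtract the same identity for $u$ and for $y'$. Modulo $J^7$ what remains is
$\tau(x(uy'+y'u))=0$. As $p$ is odd, $\tau(xuy')=0$.

By \eqref{null} and \eqref{det}, all the $\Delta_j$ vanish on $G-1$. So the
characteristic polynomials of $\rho_1(\gamma)$ and $\rho_2(\gamma)$ are
congruent modulo $\pi^{r+1}$ for all $\gamma$. This contradicts Lemma
\ref{delta}(i).

\medskip\noindent\textbf{Multiplicities $(2,1)$.}
Here $n=3$, $p$ is arbitrary, and $\bar\rho_1$ is a sum of characters. The cases
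already treated apply to the restrictions of $\rho_1$ and $\rho_2$ to $H$. So
$\delta$ vanishes on the span of the image $P$ of $H$ in $G$. The group $P$ is a
normal Sylow $p$-subgroup, and the Schur--Zassenhaus theorem gives
$G=P\rtimes D$. The span of $D$ is semi-simple and maps onto $R/J=k\times k$. It
is therefore $ke_1\oplus ke_2$, for primitive idempotents $e_1,e_2$ of ranks $2$
and $1$.

Let $\mathfrak n$ be the span of $P-1$, so that
$J^4=e_1\mathfrak n^4+e_2\mathfrak n^4$. Averaging under conjugation by $D$
shows that $\mathfrak n=\mathfrak n^+\oplus\mathfrak n^-$, with
$\mathfrak n^+\subset e_1Re_1+e_2Re_2$ and
$\mathfrak n^-\subset e_1Re_2+e_2Re_1$. Let $w=y_1y_2y_3y_4$, with each $y_j$ in
$\mathfrak n^+$ or $\mathfrak n^-$. Each of $e_1w$ and $e_2w$ can be written as
$e_{i_1}y_1e_{i_2}y_2e_{i_3}y_3e_{i_4}y_4$, and the two sequences of indices are
obtained from each other by exchanging $1$ and $2$. One of them contains the
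index $2$ at least twice, and $\delta$ kills that product because
$(e_2Je_2)^2=0$. Since $\delta(w)=0$, it kills the other as well.

Thus $\delta(J^4)=0$, and $\delta$ factors through $\Gamma/\Phi^2(H)$. This
group is covered by $\Sigma$, so $\delta$ vanishes on $G$, contradicting Lemma
\ref{delta}(i). Proposition \ref{group} is proved.

\section{Return to the Galois group}\label{galois}
\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cong}]
The theorem is Proposition \ref{group} for $\Gamma=\Gamma_S$, with $\Sigma$ the
set of Frobenius elements at $T$. The value of $i$ in (b) comes from
\eqref{size}.

For the corollary, consider the finite image of $\bar\rho_1\oplus\bar\rho_2$.
Its elements of order prime to $p$ are semi-simple with a single eigenvalue,
hence scalar. So this image is the direct product of a $p$-group and a group of
scalars, and the unique eigenvalue is a character of $\Gamma_S$. Enlarge $E$ and
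twist both representations by the inverse of its Teichm\"uller lift. The
residual representations become trivial, and Proposition \ref{group} applies
with $H=\Gamma_S$ and $d=d(n)$.
\end{proof}

We now justify the bounds in Remark \ref{remarks}. Choose $i$ with $2^i>d$. The
group $\bar H=H/\Phi^i(H)$ is a finite $p$-group generated by $g$ elements
$h_1,\dots,h_g$. Let $I$ be the augmentation ideal of $\F_p[\bar H]$. The
algebra $\F_p[\bar H]/I^{d+1}$ is spanned by the products of at most $d$ of the
$h_j-1$. So the functions of degree at most $d$ form a space of dimension at
most $[L:K](1+g+\dots+g^d)$. By Chebotarev's theorem, the class functions among
them are determined by their values at that many Frobenius elements. Moreover
$\Gal(L^{(d)}/L)$ embeds in $1+I/I^{d+1}$, which bounds its order. The same
spanning argument shows that, in a pro-$p$ group, the words of length at most
$d$ in a set of generators form a $d$-determining set.

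\begin{proof}[Proof of Proposition \ref{lower}]
Suppose that a finite $p$-group $G$ is a Galois group over $\Q$, and that it has
two non-isomorphic representations whose characteristic polynomials agree
somewhere in each coset of $\Phi^i(G)$. Let $S$ contain the ramified places.
Then $\Phi^i(\Gamma_S)$ maps onto $\Phi^i(G)$. By Chebotarev's theorem, the
characteristic polynomials agree on a set of primes covering $K_i$. The finite
groups used below are abelian or of odd prime power order, so they are Galois
groups over $\Q$ (by the Scholz--Reichardt theorem in the second case). We add
trivial summands when necessary to reach dimension $n$.

(i) Let $p^{i+1}\leq n$ and $G=\Z/p^{i+1}\times\Z/p$. Let $\rho_1$ be the regular
representation of the first factor, and $\rho_2$ its twist by a faithful
character of the second. If $a\neq0$, the multiset of eigenvalues of
$\rho_1(a,b)$ is stable under multiplication by $p$-th roots of unity. So the
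characteristic polynomials agree at $(a,b)$. Every coset of $\Phi^i(G)$ contains
such an element.

(ii) For $p=2$, let $G\simeq(\Z/4)^2$ be the group of diagonal $3\times3$
matrices of determinant $1$ and order dividing $4$. Compare its natural
representation with the dual. The two are not isomorphic. They agree at $1$ and
at the permutations of $\diag(\sqrt{-1},-\sqrt{-1},1)$, and these elements cover
$G/\Phi(G)$. For $p=3$, take the two faithful irreducible representations of the
non-abelian group of order $27$ and exponent $3$. They agree at $1$ and outside
the centre.

(iii) The case $p=2$ is contained in (ii). Let $\Gamma=H$ be the free pro-$p$
group on $g_1,g_2,g_3$. Let $\rho_1(g_j)=1+pX_j$, where
$(X_1,X_2,X_3)=(E_{11},E_{12},E_{21})$ are $2\times2$ matrix units, and let
$\rho_2(g_j)$ be the transpose of $\rho_1(g_j)$. The semi-simplifications
differ, because $\Tr X_1X_2X_3\neq\Tr X_3X_2X_1$. The characteristic polynomials
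agree at every word which is a rotation of its reverse. For odd $p$, the
palindromes $g_1^ag_2^bg_3^cg_2^bg_1^a$ cover $\Gamma/\Phi(\Gamma)$.

(iv) In the example of (iii), with $p$ arbitrary, the characteristic polynomials
agree at all words of length at most $2$. This settles the list $(2)$. For the
list $(3)$, make the same construction with two generators and the $3\times3$
matrices $X=E_{12}+E_{23}$ and $Y=E_{21}-E_{32}$. Every word of length at most
$5$ in two letters is a rotation of its reverse, whereas $\Tr X^2Y^2XY=-1$ and
$\Tr YXY^2X^2=1$.

For the list $(1,\dots,1)$, let $\zeta\in E$ be a root of unity whose order is
at least $n$ and prime to $p$. Let $D$ be generated by
$\diag(\zeta,\dots,\zeta^n)$. Let $H$ be topologically generated by the matrices
$1+aE_{j,j+1}$, with $a\in p\cO_E$ and $j\in\Z/n$. Put $\Gamma=H\rtimes D$. Let
$\rho_1$ be the natural representation, which is irreducible, and let $\rho_2$
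be the projection to $D$. Consider the elements $tw$, where $t\in D$ and $w$ is
a product of fewer than $n$ generators of $H$. They form an $(n-1)$-determining
set over $H$. Each $w$ omits some $j$, so after a cyclic permutation of the
basis $tw$ is triangular with diagonal $t$. Hence the characteristic polynomials
agree at $tw$.
\end{proof}

\section{Numerical application}
In this section $p=2$ and $n=3$, and the two representations have congruent
eigenvalues. The coefficient field $E$ is arbitrary.

\subsection{The rational field}
For $K=\Q$ and $S=\{2,\infty\}$, Greni\'e \cite[Section 4]{Gr} found by computer
the test set $\{5,7,11,17,23,31\}$ in a field of degree $64$. It was later used
in \cite{IKM} and recovered in \cite{FS}. A smaller set can now be found by
hand.

\begin{cor}
For $K=\Q$ and $S=\{2,\infty\}$, it suffices to compare the characteristic
polynomials at $3$, $5$, $7$, $17$ and $31$.
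\end{cor}
\begin{proof}
We show that these primes cover $K_2$. We have $K_1=\Q(\zeta_8)$, so
$G=\Gal(K_2/\Q)$ is generated by a complex conjugation $c$ and a Frobenius
element $s$ at $5$. The kernel of $\Z/2*\Z\to(\Z/2)^2$ is free of rank $3$.
Hence the largest $2$-group with $\Phi^2=1$ generated by an involution and one
other element has order $32$. It is $V\rtimes\langle s\rangle$, where
$V=\F_2[u]/(u^3)$, the element $s$ has order $4$ and acts as $1+u$, and
$c=1\in V$. Since $[K_2:\Q]=32$ by \cite[Section 4.2]{Gr}, this group is $G$.

The action on $\zeta_{16}$ sends $(v,s^i)$ to
$(-1)^{v(0)}5^i\in(\Z/16)^\times$. If $i$ is odd or $v(0)=1$, the fibre of
$(v,s^i)$ is a single conjugacy class; to see this, conjugate by $V$ or by
powers of $s$ respectively. These six fibres lie above $3^{\pm1}$, $5^{\pm1}$,
$7$ and $15$, so they are covered by $3$, $5$, $7$ and $31$. The fibre above $9$
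consists of the squares $(v,s)^2=(uv,s^2)$.

The fibre above $1$ is $uV$. It consists of $0$, of $u^2$, which is the square
of $cs^2$, and of the class $\{u,u+u^2\}$. The element $u^2$ is an iterated
commutator, so it acts trivially on the dihedral field
$\Q(\sqrt{-1},\sqrt[4]2)\subset K_2$. As $2$ is not a fourth power modulo $17$,
the Frobenius class at $17$ is $\{u,u+u^2\}$.
\end{proof}

\subsection{Galois groups with two generators}
Duan \cite[Theorem 1.3]{Du} treats a family of imaginary quadratic fields for
which $[K_1:K]=4$. Working in the Burnside group $B(2,4)$, of order $2^{12}$, he
obtains test sets of at most $75$ primes.

\begin{cor}
If $[K_1:K]=4$, there is a test set of at most $13$ places, and it can be found
in an extension of $K$ of degree at most $2^7$.
\end{cor}
\begin{proof}
The group $\Gal(K_2/K)$ is a quotient of $G=\mathcal F/\Phi^2(\mathcal F)$,
where $\mathcal F$ is the free pro-$2$ group on $x,y$. By Chebotarev's theorem
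it is enough to cover $G$ with $13$ elements.

Schreier's formula gives $W=\Phi(G)\simeq\F_2^5$, so $|G|=2^7$. Put $Z=[G,W]$.
The classes of $x^2$, $y^2$ and $(xy)^2$ form a basis of $W/Z$, so $|Z|=4$. Let
$g\notin W$. The inverse image of $\langle g,W\rangle$ in $\mathcal F$ is free
of rank $3$, and Schreier's generators give a basis of $W$ of the form
$g^2,\ a,\ gag^{-1},\ b,\ gbg^{-1}$. Hence $[g,W]=Z$, and the centralizer of $g$
in $W$ is $\langle g^2\rangle Z$.

It follows that the conjugacy class of $g$ is $g[G,G]$. The complement of $W$ is
therefore covered by six elements, one for each cyclic subgroup of order $4$ in
$G/[G,G]\simeq(\Z/4)^2$. The conjugates of their squares fill the three cosets
$g^2Z$. The elements of the four other non-trivial cosets of $Z$ in $W$ have
centralizer $W$, so each of these cosets is a single class. Adding the three
non-trivial elements of $Z$ gives $6+4+3=13$.
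\end{proof}

\end{document}
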